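\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the classification of AF-Villadsen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
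A short proof is given of the theorem of Elliott and Niu that AF-Villadsen algebras with a fixed K-contractible solid seed space and rapid dimension growth are classified by the Cuntz semigroup, and by the ordered $\Kzero$-group together with the comparison radius function. Eigenvalue maps are allowed to hold individual coordinates constant, and this reduces the intertwining to counting. Strict positivity of the comparison radius function turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ELN}, Elliott, Li, and Niu classified Villadsen's algebras \cite{Vill}, for a fixed suitable seed space, by the $\Kzero$-group and the radius of comparison. Hirshberg and Phillips \cite{HP} showed that these invariants do not suffice once the building blocks have several summands. Elliott and Niu \cite{EN} then carried out the construction along an arbitrary Bratteli diagram. They classified the resulting AF-Villadsen algebras by replacing the radius of comparison with a function on the state space of $\Kzero$, written $r^{(0)}_\infty(A)$ there and $r_A$ here. (For later work on the traces and the Cuntz semigroups of Villadsen algebras, see \cite{ER} and \cite{CT}.)

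This note gives a short proof of their theorem, under a weaker hypothesis:

\begin{thm}[Theorem \ref{classification}]
Let $A$ and $B$ be AF-Villadsen algebras with the same seed space $X$, where $X$ is K-contractible and solid and $0<\dim(X)<\infty$. Suppose that $r_A$ and $r_B$ are continuous. The following are equivalent:
\begin{enumerate}
\item $A\cong B$;
\item $(\Cu(A),[1_A])\cong(\Cu(B),[1_B])$;
\item $(\Kzero(A),\Kzero^+(A),[1_A]_0,r_A)\cong(\Kzero(B),\Kzero^+(B),[1_B]_0,r_B)$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{EN} is the case of rapid dimension growth, in which $r_A$ and $r_B$ are also assumed to be strictly positive.

The main simplification is in the intertwining. In \cite{EN}, the maps between the two inductive sequences consist of whole coordinate projections and point evaluations. The multiplicities of the projections have to be reduced until they fit, and the losses have to be estimated through each composition; this is where strict positivity enters. Here an eigenvalue map may be constant in some coordinates and not in others. We can then require that every variable of the target be used \emph{exactly once}. Maps of this kind exist whenever there is room for the variables (Proposition \ref{existence}), and they are closed under composition. Their number of constant coordinates is determined by $\Kzero$, so there are no losses to keep track of, and uniqueness follows from a count (Proposition \ref{uniqueness}).

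The second simplification is that $r_A$ is recovered from $\Cu(A)$ by an order condition on compact elements (Theorem \ref{recover}). This avoids traces and the approximation of arbitrary affine functions, and all the summands of a building block are treated alike.

The overall plan, including the use of early point evaluations to absorb a small discrepancy, is that of \cite{ELN} and \cite{EN}. Permutations of coordinates also appear in \cite[Proposition 2.2]{EN}. Holding individual coordinates fixed is familiar from the subshifts of \cite{LW} and \cite{GK}. The Chern class obstruction is Villadsen's \cite{Vill}, applied to positive elements as by Toms \cite{Toms-Ann}, and an algebraic description of the numerical radius of comparison is in \cite{BRTTW}.

No result of \cite{ELN} or \cite{EN} is used. Apart from standard facts, we quote two general theorems about commutative C*-algebras. One is Toms's comparison theorem (Theorem \ref{toms}), which is also used in \cite{EN}. The other is Dadarlat's stable uniqueness theorem for a single pair of homomorphisms (Theorem \ref{dadarlat}), in place of the uniform version quoted in \cite{EN}.

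\section{Standard maps and the function $r_A$}

Throughout, $X$ is a compact metrizable space of dimension $d$, where $0<d<\infty$. It is K-contractible, meaning that $\mathrm K_*(\Cont(X))\cong \mathrm K_*(\Comp)$, and solid, meaning that it contains a Euclidean ball of dimension $d$. In particular, $X$ is connected and its powers have no isolated points. Inequalities between vectors are understood entrywise.

\subsection{Standard maps}

A \emph{building block} is an algebra
$$C=\bigoplus_{i=1}^s \Mat_{\tilde u_i}(\Cont(X^{u_i})),$$
where $u$ and $\tilde u$ are vectors of positive integers. Its elements are matrix-valued functions on its spectrum $\bigsqcup_i X^{u_i}$. By the universal coefficient theorem \cite{RS}, the unital map $\Comp\to\Cont(X)$ is a KK-equivalence, and hence so are its tensor powers $\Comp\to\Cont(X^{u_i})$. Thus rank identifies $(\Kzero(C),\Kzero^+(C),[1]_0)$ with $(\Int^s,\Int^s_+,\tilde u)$.

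Let $Z$ be a compact metrizable space. A unital homomorphism $C\to\Mat_c(\Cont(Z))$ is \emph{diagonal} if it is unitarily equivalent to
$$f\mapsto\diag\{f\circ\lambda_1,\dots,f\circ\lambda_T\},$$
where each \emph{eigenvalue map} $\lambda_t$ is a continuous map from $Z$ to some $X^{u_i}$. The index $i$ is the \emph{type} of $\lambda_t$. Eigenvalue maps are always listed with multiplicity. An eigenvalue map of type $i$ is a $u_i$-tuple of maps $Z\to X$. The positions in all of these tuples will be called \emph{slots}.

\begin{defn}
Let $D=\bigoplus_j\Mat_{\tilde v_j}(\Cont(X^{v_j}))$ be another building block, and call the coordinate maps $X^{v_j}\to X$ \emph{variables}. A unital homomorphism $\alpha\colon C\to D$ is \emph{standard} if each component $\alpha_j$ is diagonal, with each of the $v_j$ variables filling exactly one slot and constants filling all the other slots.
\end{defn}

For example, for fixed $y\in X$, the formula $f\mapsto\diag\{f(x_1,x_2),f(x_3,y)\}$ defines a standard map $\Cont(X^2)\to\Mat_2(\Cont(X^3))$.

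Write $[\alpha]$ for the matrix of $\Kzero(\alpha)$. Its $(j,i)$ entry is the number of eigenvalue maps of $\alpha_j$ of type $i$. So $\alpha_j$ has $([\alpha]u)_j$ slots, and if $\alpha$ is standard, then
\begin{equation}\label{count}
\alpha_j \text{ has exactly } ([\alpha]u-v)_j \text{ constant slots.}
\end{equation}

A composition $\beta\circ\alpha$ of standard maps is standard. Indeed, its eigenvalue maps are the maps $\lambda\circ\mu$, where $\mu$ is an eigenvalue map of $\beta$, of type $j$ say, and $\lambda$ is one of $\alpha_j$. Each variable fills exactly one slot of one $\mu$, and each slot of $\mu$ is copied into exactly one slot of one $\lambda\circ\mu$.

\subsection{AF-Villadsen algebras}

An \emph{AF-Villadsen algebra} is the limit $A$ of a sequence of building blocks (the \emph{stages})
$$A_n=\bigoplus_{i=1}^{s_n}\Mat_{\tilde u_{n,i}}(\Cont(X^{u_{n,i}}))$$
with standard connecting maps $\varphi_{n,k}\colon A_n\to A_k$, in which every eigenvalue map is either a coordinate projection (variables only) or a point evaluation (constants only). Write $[\varphi_{n,k}]=M_{n,k}+E_{n,k}$ accordingly. Then
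\begin{equation}\label{ME}
M_{n,k}u_n=u_k\quad\text{and}\quad E_{n,k}u_n=[\varphi_{n,k}]u_n-u_k\geq0.
\end{equation}
The matrices $M_{n,n+1}$ form the Bratteli diagram. As usual, every vertex emits an edge, so the connecting maps are injective and we regard $A_n$ as a subalgebra of $A$. The evaluation points are always understood to be such that $A$ is simple.

This is the class of \cite[Section 2]{EN}, except that we do not require $\tilde u_1=u_1$. (Simplicity is used throughout the proofs there. It cannot be dropped, since the invariant does not depend on the positions of the evaluation points.)

Let $S$ be the state space of $(\Kzero(A),[1_A]_0)$. A vector $g\in\Real^{s_n}=\Kzero(A_n)\otimes\Real$ defines a continuous affine function $\hat g$ on $S$. Since $S$ is the inverse limit of the state spaces of the groups $\Kzero(A_k)$, compactness gives
\begin{equation}\label{positive}
\hat g>0\text{ on }S\quad\Longrightarrow\quad[\varphi_{n,k}]g\geq0\text{ for all large }k.
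\end{equation}
By \eqref{ME}, the functions $r_n=\frac d2\,\hat u_n$ decrease. Their pointwise limit $r_A$ is the \emph{comparison radius function}. By Dini's theorem, the convergence is uniform exactly when $r_A$ is continuous. Rapid dimension growth, in \cite{EN}, means that the convergence is uniform and $r_A$ is strictly positive.

Put $e_n=(1,\dots,1)\in\Kzero(A_n)$.

\begin{lem}\label{dense}
Let $U_1,\dots,U_L$ be non-empty open subsets of the spectrum of $A_n$, not necessarily distinct. For all large $k$, the eigenvalue maps of each component of $\varphi_{n,k}$ include $L$ point evaluations, at points of $U_1,\dots,U_L$ respectively. Consequently, $r_n>r_A$ everywhere on $S$, and $\hat e_k\to0$.
\end{lem}

\begin{proof}
After shrinking, the sets $U_t$ are disjoint and none of them contains a whole $X^{u_{n,i}}$. Choose a non-zero $h_t\in A_n$ supported in $U_t$. Since $A$ is simple and unital, $\varphi_{n,k}(h_t)$ vanishes nowhere when $k$ is large. The coordinate projections in the $j$th component of $\varphi_{n,k}$ use disjoint sets of variables, so some point of $X^{u_{k,j}}$ is sent outside $U_t$ by all of them. Hence that component has an evaluation point in $U_t$.

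For such $k$ we have $E_{n,k}u_n\geq e_k$ and $\tilde u_k\geq Le_k$. Thus $r_n-r_k\geq\frac d2\hat e_k>0$ and $\hat e_k\leq1/L$.
\end{proof}

\section{The function $r_A$ and the Cuntz semigroup}

We use the following comparison theorem.

\begin{thm}[Toms; Theorem 4.6 of \cite{Toms-CMP}]\label{toms}
Let $Y$ be a compact metrizable space, and let $a$ and $b$ be positive matrices over $\Cont(Y)$. If $\rank a(y)+\frac12\dim(Y)\leq\rank b(y)$ for all $y\in Y$, then $a\precsim b$.
\end{thm}

In the other direction we use Villadsen's obstruction. Let $\xi_L$ be the direct sum of the pullbacks of the Hopf line bundle under the $L$ projections $(S^2)^L\to S^2$, and let $\underline{\Comp}^t$ denote the trivial bundle of rank $t$. Then
\begin{equation}\label{chern}
\underline{\Comp}^a\text{ embeds in }\xi_L\oplus\underline{\Comp}^t\quad\Longrightarrow\quad a\leq t.
\end{equation}
Indeed, a complement has rank $L+t-a$ and the same Chern classes as $\xi_L$, while $c_L(\xi_L)$ is the product of the $L$ generators of $\mathrm H^2((S^2)^L)$ and so is non-zero.

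Recall two standard facts about $\Cu(A)$. First, since $A$ is stably finite, the compact elements of $\Cu(A)$ form the Murray--von Neumann semigroup of projections \cite{BC}. Thus $(\Cu(A),[1_A])$ determines $(\Kzero(A),\Kzero^+(A),[1_A]_0)$, and each compact element $p$ gives a function $\hat p$ on $S$.

Second, let $q$ be a projection over $A_n$ with $[q]\leq Ny$ in $\Cu(A)$. Then there are $k\geq n$ and a positive matrix $b$ over $A_k$ such that $[b]\leq y$ and $q\precsim b\otimes1_N$ over $A_k$. To see this, write $y=[c]$ and $q=w^*(c\otimes1_N)w$, approximate $c$ to within a small $\eps$ by a positive matrix $c'$ over a stage, put $b=(c'-\eps)_+$, and approximate $w$. If $c$ is already a matrix over a stage, one can take $b=c$.

\begin{defn}
A compact element $p\in\Cu(A)$ is a \emph{gap} if, for every compact $x\in\Cu(A)$, every $y\in\Cu(A)$, and every integer $N\geq1$,
$$N(x+p)\leq Ny\quad\Longrightarrow\quad x\leq y.$$
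\end{defn}

\begin{thm}\label{recover}
For every AF-Villadsen algebra $A$,
$$r_A(\tau)=\inf\{\hat p(\tau):p\text{ is a gap}\},\quad\tau\in S.$$
\end{thm}

\begin{proof}
For $g\in\Int_+^{s_n}$, let $\langle g\rangle\in\Cu(A)$ be the class of a constant projection over $A_n$ with rank vector $g$.

Let $g$ be the vector $\frac d2u_n$ rounded up. We claim that $p=\langle g\rangle$ is a gap. Suppose that $N(x+p)\leq Ny$ with $x$ compact. By the second fact above, there are a projection $q$ and a positive matrix $b$ over some $A_k$ such that $[q]=x$, $[b]\leq y$, and, at every point of each $X^{u_{k,j}}$,
$$\rank b-\rank q\ \geq\ ([\varphi_{n,k}]g)_j\ \geq\ \tfrac d2u_{k,j}\ \geq\ \tfrac12\dim(X^{u_{k,j}}).$$
Theorem \ref{toms} gives $x\leq y$, as claimed. Since $\hat p\leq r_n+\hat e_n$ and $\hat e_n\to0$, the infimum is at most $r_A$.

Conversely, let $p$ be a gap. For any large $n$, it is the class of a projection over $A_n$, with rank vector $g$ say. Put $a_i=\lfloor(du_{n,i}-1)/2\rfloor$, so that
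\begin{equation}\label{a}
\tfrac d2u_n-e_n\leq a\leq\tfrac d2u_n.
\end{equation}
Since $S^2\times\Real$ embeds in $\Real^3$, induction shows that $(S^2)^{a_i}\times\Real$ embeds in $\Real^{2a_i+1}$. As $X$ is solid, $X^{u_{n,i}}$ therefore contains a copy $T_i$ of $(S^2)^{a_i}$ (a point if $a_i=0$). The bundle $\xi_{a_i}$ is given by a projection in $\Mat_{2a_i}(\Cont(T_i))$. Extend this projection to a positive element of $\Mat_{2a_i}(\Cont(X^{u_{n,i}}))$ and add $\mathrm{dist}(\cdot,T_i)1$. The result $b_i$ agrees with the projection on $T_i$, and has rank $a_i$ or $2a_i$ at every point. Put $b=(b_i)_i$ and
$$x=\langle a\rangle,\qquad y=[b]+\langle g+e_n\rangle.$$

At every point of the spectrum of $A_n$, the rank of the representative of $y$ exceeds that of $x+p$ by at least one. By Theorem \ref{toms}, $N(x+p)\leq Ny$ for large $N$. Hence $x\leq y$, and this comparison holds over some $A_k$.

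In the $j$th summand of $A_k$, restrict to the product of the sets $T_i$, with one factor for each coordinate projection. This product is $(S^2)^L$, where $L=(M_{n,k}a)_j$. On it, $\varphi_{n,k}(b)$ is the direct sum of the projection onto $\xi_L$ and a constant matrix of rank at most $2(E_{n,k}a)_j$. Applying \eqref{chern} for each $j$, we obtain
$$[\varphi_{n,k}]a\leq2E_{n,k}a+[\varphi_{n,k}](g+e_n).$$
By \eqref{a} and \eqref{ME}, it follows that
$$r_n-\hat e_n\ \leq\ 2(r_n-r_k)+\hat p+\hat e_n\ \leq\ 2(r_n-r_A)+\hat p+\hat e_n.$$
Letting $n\to\infty$ gives $r_A\leq\hat p$.
\end{proof}

\section{The classification theorem}

The stable uniqueness theorem that we need is the following.

\begin{thm}[Dadarlat; Theorem A of \cite{Dad}, see also \cite{Lin}]\label{dadarlat}
Let $Y$ be a compact metrizable space, $D$ a unital C*-algebra, and $\alpha,\beta\colon\Cont(Y)\to D$ unital homomorphisms with the same KK-class. For every finite $F\subseteq\Cont(Y)$ and $\eps>0$, there are $y_1,\dots,y_L\in Y$ and a unitary $w\in\Mat_{L+1}(D)$ such that, for $f\in F$,
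$$\norm{w\diag\{\alpha(f),f(y_1),\dots,f(y_L)\}w^*-\diag\{\beta(f),f(y_1),\dots,f(y_L)\}}<\eps.$$
\end{thm}

Together with simplicity, it shows that a small proportion of eigenvalue maps can be changed at will.

\begin{lem}\label{absorb}
Let $F\subseteq A_n$ be finite and let $\eps>0$. There are $n'\geq n$ and $\delta>0$ with the following property. Let $\gamma,\gamma'\colon A_{n'}\to\Mat_c(\Cont(Z))$ be diagonal, with eigenvalue maps $\mu_1,\dots,\mu_T$ and $\mu'_1,\dots,\mu'_T$, where $\mu_t$ and $\mu'_t$ have the same type. If $\mu_t\neq\mu'_t$ for at most $\delta c$ values of $t$, then there is a unitary $w$ such that
$$\norm{w\gamma(f)w^*-\gamma'(f)}<\eps,\quad f\in F.$$
\end{lem}

\begin{proof}
For lists $\Lambda$ and $\Lambda'$ of eigenvalue maps from $Z$ to the spectrum of $A_n$, write $\Lambda\sim\Lambda'$ if the corresponding homomorphisms are unitarily equivalent to within $\eps$ on $F$. Taking direct sums shows that such relations can be concatenated without increasing $\eps$.

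Let $Y=X^{u_{n,i}}$. The two projections $Y\times Y\to Y$ induce homomorphisms with the same KK-class, because $\Comp\to\Cont(Y)$ is a KK-equivalence. Apply Theorem \ref{dadarlat} to these and to the matrix entries of the elements of $F$, with tolerance $\eps/\tilde u_{n,i}^2$. The resulting unitary can be pulled back along any map $(\lambda,\lambda')\colon Z\to Y\times Y$. Collecting the points obtained for all $i$, we get a finite list $\sigma$ of point evaluations such that
\begin{equation}\label{packet}
(\lambda,\sigma)\sim(\lambda',\sigma)\quad\text{for every $Z$ and all $\lambda,\lambda'$ of the same type.}
\end{equation}
Call any such list a \emph{packet}. The finitely many inequalities over the spaces $Y\times Y$ are strict, so $\sigma$ remains a packet when its points are moved slightly. By Lemma \ref{dense}, there is $n'$ such that every component of $\varphi_{n,n'}$ contains a packet. Put $R=\max_i\tilde u_{n',i}$ and $\delta=1/R^2$.

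The eigenvalue maps of $\gamma|_{A_n}$ and $\gamma'|_{A_n}$ come in pairs $(\lambda\circ\mu_t,\lambda\circ\mu'_t)$, with at most $R$ pairs for each $t$. So at most $R\delta c=c/R$ pairs are unequal. On the other hand, $T\geq c/R$, and each $t$ contributes a packet consisting of equal pairs, since $\lambda\circ\mu_t=\lambda\circ\mu_t'$ when $\lambda$ is constant. Give each unequal pair a packet of its own, and apply \eqref{packet}.
\end{proof}

\begin{prop}[Uniqueness]\label{uniqueness}
Suppose that $r_A$ is continuous. Let $F\subseteq A_n$ be finite and let $\eps>0$. The following holds for all large $m$. If $k\geq m$ and $\alpha\colon A_m\to A_k$ is standard with $[\alpha]=[\varphi_{m,k}]$, then there are $l\geq k$ and a standard map $\theta\colon A_k\to A_l$ with $[\theta]=[\varphi_{k,l}]$ such that
$$\norm{\theta(\alpha(f))-f}<\eps,\quad f\in F.$$
\end{prop}

\begin{proof}
Take $n'$ and $\delta$ from Lemma \ref{absorb}. The sequence $(\hat u_m)$ converges uniformly, so for all large $m\geq n'$ we have $2(\hat u_m-\hat u_k)<\delta$ whenever $k\geq m$. Given $\alpha$, put $g=[\varphi_{m,k}]u_m-u_k$. Then $2\hat g<\delta$, so by \eqref{positive} there is $l\geq k$ with
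\begin{equation}\label{small}
2[\varphi_{k,l}]g\leq\delta\tilde u_l.
\end{equation}

Fix $j$, and pair off the eigenvalue maps of $\alpha_j$ and $(\varphi_{m,k})_j$ according to type. This identifies their slots. By \eqref{count}, each of the two has exactly $g_j$ constant slots, so all but at most $2g_j$ slots hold a variable in both. No variable is repeated in either map. Hence a permutation of the variables of $X^{u_{k,j}}$ makes $\alpha_j$ agree with $(\varphi_{m,k})_j$ in all of these slots. These permutations define a standard automorphism $\pi$ of $A_k$ with $[\pi]=1$.

Now compose both $\pi\circ\alpha$ and $\varphi_{m,k}$ on the right with $\varphi_{n',m}$. Each slot is copied into just one eigenvalue map of the composition. So the $j$th components of $\pi\circ\alpha\circ\varphi_{n',m}$ and $\varphi_{n',k}$ differ in at most $2g_j$ eigenvalue maps. Composing on the left with $\varphi_{k,l}$ and using \eqref{small}, we see that the $i$th components of
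$$\varphi_{k,l}\circ\pi\circ\alpha\circ\varphi_{n',m}\quad\text{and}\quad\varphi_{n',l}$$
differ in at most $\delta\tilde u_{l,i}$ eigenvalue maps. Lemma \ref{absorb}, applied to each component, gives a unitary $w\in A_l$ such that $\theta=\mathrm{Ad}(w)\circ\varphi_{k,l}\circ\pi$ is as required.
\end{proof}

Let $B$ be a second AF-Villadsen algebra, with stages $B_m=\bigoplus_j\Mat_{\tilde v_{m,j}}(\Cont(X^{v_{m,j}}))$ and connecting maps $\psi_{m,k}$. An \emph{isomorphism of invariants} is an isomorphism $\kappa\colon\Kzero(A)\to\Kzero(B)$ of ordered groups with order unit such that $r_B(\tau)=r_A(\tau\circ\kappa)$ for every state $\tau$. Given $\kappa$, identify the two groups with a single group $G$. Call a map between stages, of $A$ or of $B$, \emph{admissible} if it is standard and its matrix commutes with the canonical maps into $G$. The connecting maps are admissible, and so are compositions of admissible maps.

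\begin{prop}[Existence]\label{existence}
Suppose that $r_A$ and $r_B$ are continuous, and fix an isomorphism of invariants. For every $n$ and all large $m$, there is an admissible map $A_n\to B_m$.
\end{prop}

\begin{proof}
By Lemma \ref{dense}, $\frac d2\hat u_n>r_A=r_B$. Since $\frac d2\hat v_m\to r_B$ uniformly, there is $m_0$ with $\hat u_n>\hat v_{m_0}$. For large $m$, the canonical map $\Kzero(A_n)\to G$ lifts to a matrix $K\colon\Kzero(A_n)\to\Kzero(B_m)$ of non-negative integers. Increasing $m$, and using \eqref{positive} and \eqref{ME}, we may assume that
$$K\tilde u_n=\tilde v_m\quad\text{and}\quad Ku_n\geq[\psi_{m_0,m}]v_{m_0}\geq v_m.$$
For the $j$th component, take $K_{j,i}$ eigenvalue maps of type $i$, for each $i$. They have $(Ku_n)_j\geq v_{m,j}$ slots. Put the $v_{m,j}$ variables into distinct slots, and constants into the rest.
\end{proof}

\begin{thm}\label{classification}
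Let $A$ and $B$ be AF-Villadsen algebras with the same seed space $X$, where $X$ is K-contractible and solid and $0<\dim(X)<\infty$. Suppose that $r_A$ and $r_B$ are continuous. The following are equivalent:
\begin{enumerate}
\item $A\cong B$;
\item $(\Cu(A),[1_A])\cong(\Cu(B),[1_B])$;
\item $(\Kzero(A),\Kzero^+(A),[1_A]_0,r_A)\cong(\Kzero(B),\Kzero^+(B),[1_B]_0,r_B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). An isomorphism as in (2) preserves compact elements and gaps, so (2) implies (3) by Theorem \ref{recover}.

Assume (3). We construct an approximate intertwining in the sense of Elliott \cite{Ell}. For each of $A$ and $B$, fix a sequence in the union of the stages which contains a dense subset of every stage. We choose increasingly late stages $C_1,C_3,\dots$ of $A$ and $C_2,C_4,\dots$ of $B$, finite sets $F_t\subseteq C_t$, and admissible maps $\gamma_t\colon C_t\to C_{t+1}$ such that:
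\begin{itemize}
\item[(a)] $F_t$ contains the first $t$ terms of the relevant sequence, as well as $F_{t-2}$ and $\gamma_{t-1}(F_{t-1})$ when these are defined;
\item[(b)] $C_t$ is late enough to serve as the $m$th stage in Proposition \ref{uniqueness}, for $F_t$ and $2^{-t}$;
\item[(c)] $\norm{\gamma_{t+1}(\gamma_t(f))-f}<2^{-t}$ for $f\in F_t$.
\end{itemize}

Choose $F_1$ and $C_1$ as in (a) and (b), and take $\gamma_1$ from Proposition \ref{existence}. Given $\gamma_t$, choose $F_{t+1}$ as in (a), and move the target $C_{t+1}$ of $\gamma_t$ further out until it contains $F_{t+1}$ and satisfies (b). Proposition \ref{existence} gives an admissible map $\rho$ from $C_{t+1}$ to a stage of the other algebra. After moving this stage further out, $\rho\circ\gamma_t$ has the same matrix as the connecting map, because both are admissible. Apply Proposition \ref{uniqueness} to $\alpha=\rho\circ\gamma_t$, and put $\gamma_{t+1}=\theta\circ\rho$. This map is admissible and satisfies (c).

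For $f\in F_t$, both $\gamma_t(f)$ and $\gamma_{t+2}(f)$ are within $2^{-t}$ of $\gamma_{t+2}(\gamma_{t+1}(\gamma_t(f)))$. Hence the odd and the even $\gamma_t$ converge pointwise on each stage, and define homomorphisms $A\to B$ and $B\to A$. By (c), these are inverse to each other.
\end{proof}

\begin{rem}
If $\Kzero(A)$ has only finitely many extreme states, then the affine function $r_A$ is automatically continuous. For such algebras the theorem needs no growth condition. It covers, for instance, the situation set aside in \cite[Remark 2.3]{EN}, where $r_A$ vanishes at some states but not at all of them.
\end{rem}

\end{document}
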